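\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\M{{\mathcal M}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\R{{\mathbb R}}
\def\V{{\mathbb V}}
\def\Ex{{\mathbf E}}
\def\oo{{\mathfrak o}}
\def\wG{{\widetilde G}}
\def\lra{\longrightarrow}
\def\pf{\noindent\textbf{Proof -- }}
\def\qed{\hfill$\square$\medskip}

\title{A short construction of the Yang-Mills measure\\
for non-trivial bundles over compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of T. L\'evy's theorem which
attaches a Yang-Mills measure to every principal bundle over a compact
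oriented surface. The passage to the continuum rests on one
inequality: in a coordinate rectangle, the mean distance between the
holonomy of a loop and the unit element is at most a constant times
the geometric mean of the total variations of the two coordinates
along the loop. We also recover the formula for the partition
functions and the mutual singularity of the measures.
\end{abstract}

\section*{Introduction}

Two-dimensional Yang-Mills theory assigns a random element of a
compact connected Lie group $G$ to each path on a surface. On a finite
graph, the joint law of these elements has an explicit density made of
heat kernels, which goes back to A. Migdal \cite{Migdal} and was
developed by B. Driver \cite{Driver} and E. Witten \cite{Witten}.
A. Sengupta \cite{Sengupta} found the form that it takes for a bundle
of prescribed topological type. The main theorem of T. L\'evy's paper
\cite{Levy_bundles} states that, for each type of bundle, these laws
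are the marginals of a unique process indexed by all piecewise
embedded paths and continuous in $L^1$ with respect to the convergence
in length. Our purpose is to give a simpler proof of this theorem, in
the same generality.

The proof in \cite{Levy_bundles} defines the process on piecewise
geodesic paths, estimates it on small loops, and then refers to the
second chapter of the memoir \cite{Levy_AMS} for two long arguments.
The first extends the process to arbitrary paths and establishes its
continuity. The second identifies its law on an arbitrary graph, by
approximating this graph with piecewise geodesic graphs of the same
combinatorial type. Both arguments were recast in \cite{Levy_MHF},
where the extension reaches all rectifiable paths, a larger class than
the one considered here. Later work, for instance \cite{CDG,LN}, builds
on that version. The recent constructions of a random distributional
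connection \cite{CDGRT,DN} have a different goal. In \cite{CDGRT}, for
example, the bundle is trivial and the curves have to be suitably
placed with respect to a gradient flow.

We replace both arguments by a single inequality. If a loop $l$ lies
in a rectangle with coordinates $(x,y)$, then its holonomy $h_l$
satisfies
\begin{equation}\label{intro}
\Ex\, d(1,h_l)\leq K\Big(\int_l|dx|\Big)^{1/2}\Big(\int_l|dy|\Big)^{1/2},
\end{equation}
in whichever graph it is computed. For a simple loop, this is the
usual bound by the square root of the enclosed area. It passes to all
loops by a short induction, because the left-hand side is subadditive
and the right-hand side is superadditive. Now take coordinates in
which a given edge is horizontal. Along paths which converge in length
to this edge, $\int|dx|$ stays bounded and $\int|dy|$ tends to zero,
and continuity follows. Moreover, since (\ref{intro}) holds in every
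graph, an arbitrary graph can be compared with a polygonal
approximation by drawing one on top of the other. The approximation
may cross the graph and itself, and its combinatorial type plays no
role.

The general plan, a projective limit over geodesic graphs followed by
an extension in $L^1$, is T. L\'evy's. So are the estimate for simple
loops and the idea of splitting a loop into simple ones
\cite{Levy_AMS,Levy_MHF}. The invariance under subdivision is
A. Migdal's convolution argument, carried out on the universal cover of
$G$ as in \cite{Levy_bundles}. The use of the Riesz-Markov theorem to
obtain a measure on multiplicative functions is due to F. Gabriel
\cite{Gabriel}. What we have not found in the literature is the
inequality (\ref{intro}) and the two uses of it just described. No
result on the Yang-Mills measure is assumed below. We use only
classical facts on heat kernels, measures, geodesics and the topology
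of surfaces.

The first section deals with graphs and general position. In the
second, we define the discrete measures, for all compact connected
groups at once, and prove (\ref{intro}). The formula of
\cite{Levy_bundles} for the partition functions comes out on the way.
The third section contains the main theorem, Theorem \ref{main}. It
ends with a short proof of the other principal result of
\cite{Levy_bundles}, the mutual singularity of the measures.

\section{The configuration space}

Throughout, $M$ is a compact connected oriented surface without
boundary, equipped with a positive area form $\sigma$ and a Riemannian
metric. The group $G$ is a compact connected Lie group. It carries a
bi-invariant Riemannian metric of total volume $1$, with distance $d$.

\subsection{Paths and graphs}

An {\it edge} is a compact segment of a smooth oriented
one-dimensional submanifold of $M$. A {\it path} is a finite
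concatenation of edges, up to increasing reparametrization, and $PM$
is the set of paths. We write $c^{-1}$ for the reverse of a path $c$
and $\ell(c)$ for its length. The notation $c_n\to c$ stands for the
{\it convergence in length}, that is, convergence for the distance
$$d_\ell(c,c')=|\ell(c)-\ell(c')|+\inf\,\sup_{t\in[0,1]}
\operatorname{dist}(c(t),c'(t)),$$
the infimum being over parametrizations. If every $c_n$ has the same
endpoints as $c$, we say that $c_n\to c$ {\it with fixed endpoints}.
Concatenation and reversal are continuous for $d_\ell$.

\begin{definition}
A {\sl graph} $\G=(\V,\E,\F)$ is given by a finite set $\E$ of edges,
closed under reversal, with the following properties. Two edges which
are neither equal nor reverse to each other meet only at common
endpoints. Every connected component of the complement of the {\sl
skeleton} $|\G|=\bigcup_{e\in\E}e$ is an open disk. These components
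are the faces and form the set $\F$. The endpoints of the edges are the
vertices and form the set $\V$.
\end{definition}

A path {\it of} $\G$ is a concatenation of elements of $\E$. A graph
$\G'$ {\it refines} $\G$ if every edge of $\G$ is a path of $\G'$. We
use the following standard facts on graphs embedded in surfaces (see
\cite{MT}).

\begin{itemize}
\item[(G1)] The skeleton is connected. Each face $F$ has a boundary
$\partial F$, which is a loop of $\G$ defined up to its base point.
Each $e\in\E$ occurs exactly once in these boundaries, namely in that
of the face $L(e)$ on its left.
\item[(G2)] Adding an edge $e$ which meets $|\G|$ only at its starting
point, a vertex, produces a graph. The effect on the boundaries is to
insert $ee^{-1}$ into one of them.
\item[(G3)] Adding an edge $e$ which meets $|\G|$ only at its two
endpoints, both vertices, produces a graph. One face, with boundary
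$uv$, is split into two faces with boundaries $ue$ and $e^{-1}v$.
Conversely, erasing an edge $e$ such that $L(e)\neq L(e^{-1})$
produces a graph, by the inverse operation.
\end{itemize}

Let $\E^+\subset\E$ contain one edge out of each pair $\{e,e^{-1}\}$.
The configuration space of $\G$ is $G^{\E^+}$, with its Haar
probability measure $dg$. We extend a configuration $g$ to $\E$ by
$g(e^{-1})=g(e)^{-1}$, so that the choice of $\E^+$ is immaterial. The
{\it holonomy} of a path $c=e_1\ldots e_n$ of $\G$ is
$h_c(g)=g(e_n)\ldots g(e_1)$. The same notation is used for
configurations with values in any other group.

\subsection{Polygons in general position}

A {\it polygon} is a piecewise geodesic path, and a graph is {\it
geodesic} if its edges are geodesic segments. When the distance between
$a$ and $b$ is less than the injectivity radius of $M$, we denote by
$[a,b]$ the minimizing segment between them and call it {\it short}. We
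say that a polygon is {\it generic} for a graph $\G$ if it meets $|\G|$
in a finite set.

\begin{lemma}\label{generic}
Let $\G$ be a graph.

1. For every $a\in M$, the short segment $[a,b]$ is generic for almost
every $b$.

2. Every path is a limit, with fixed endpoints, of generic polygons.
\end{lemma}

\pf 1. Let $\theta$ be the angle in geodesic polar coordinates around
$a$. By Sard's theorem, almost every value of $\theta$ is a regular
value of the restriction of $\theta$ to each edge. Discard also the
finitely many directions which are tangent at $a$ to an edge. A short
segment issued from $a$ in one of the remaining directions is nowhere
tangent to an edge. Its intersection with each edge is therefore
discrete and compact, hence finite.

2. A path is the limit of its inscribed polygons as the mesh tends to
zero, so it suffices to treat a short segment $[a,b]$. By the first
assertion, $[a,m][m,b]$ is generic for almost every $m$ near the
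midpoint of $[a,b]$, and it tends to $[a,b]$ as $m$ tends to this
midpoint. \qed

\begin{lemma}\label{carry}
Finitely many polygons are always paths of some geodesic graph $\G'$,
whose faces can be taken of arbitrarily small area. If the polygons are
generic for a graph $\G$, then $\G'$ can be chosen so that $\G$ and
$\G'$ have a common refinement.
\end{lemma}

\pf Cover $M$ by the interiors of finitely many small closed geodesic
triangles $\Theta_j$, each contained in a chart. Let $\Gamma$ be the
union of their boundaries, of the given polygons, and of finitely many
further polygons which make $\Gamma$ connected. It is a finite union of
short segments, and two short segments meet, if at all, in a point or
in a segment. Cutting at finitely many points, among which the
endpoints of all these segments, we divide $\Gamma$ into geodesic edges
which meet only at their endpoints.

A component $F$ of $M\setminus\Gamma$ meets the interior of some
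$\Theta_j$ and avoids $\partial\Theta_j$, so it lies inside $\Theta_j$.
The set $\Gamma\cap\Theta_j$ is connected, because $\Gamma$ is
path-connected and contains $\partial\Theta_j$. Thus $F$ is a bounded
component of the complement of a compact connected subset of the plane,
and so it is a disk. Hence $\Gamma$ is the skeleton of a graph $\G'$ as
required.

Suppose now that the given polygons are generic for $\G$. By Lemma
\ref{generic}, we can take the sides of the triangles to be generic, by
moving their vertices slightly, one after the other. We can also take
the additional polygons to be generic, with one of them starting on
$|\G|$. Then $\Gamma\cup|\G|$ is connected and $\Gamma\cap|\G|$ is
finite. Cut the edges of $\G$ and $\G'$ at the points of this finite
set. The preceding paragraph applies to $\Gamma\cup|\G|$ and shows that
the result is a graph. It refines both $\G$ and $\G'$. \qed

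Applied to the edges of two geodesic graphs, the first assertion shows
that they have a common geodesic refinement.

\section{The discrete measures}

\subsection{Definition}

Let $\pi:\wG\lra G$ be the universal cover. Its kernel $\Pi$ is a
countable central subgroup, whose elements label the isomorphism
classes of principal $G$-bundles over $M$. We lift the metric of $G$ to
$\wG$, so that, for every Borel function $f\geq0$,
\begin{equation}\label{unfold}
\int_\wG f(y)\,dy=\int_G\ \sum_{y\in\pi^{-1}(x)}f(y)\,dx .
\end{equation}
Let $p_t$ and $\tilde p_t$ be the heat kernels of $\frac12\Delta$ on
$G$ and $\wG$. They are convolution semigroups of positive, bounded,
central probability densities, and
$\sum_{w\in\Pi}\tilde p_t(yw)=p_t(\pi(y))$. If $f$ is smooth on $G$,
then $\frac{d}{dt}\int fp_t=\frac12\int(\Delta f)p_t$. Apply this to a
smooth function $f\geq d(1,\cdot)^2$ with $f(1)=0$. The Cauchy-Schwarz
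inequality then gives a constant $C$ such that
\begin{equation}\label{sqrt}
\int_G d(1,x)\,p_t(x)\,dx\leq C\sqrt t\qquad\mbox{for all }t>0.
\end{equation}

We fix $T>0$ and $z\in\Pi$. Let $\G$ be a graph and let
$q=(q_F)_{F\in\F}$ be a family of {\it weights}, that is, of
non-negative central Borel functions on $\wG$. For $g\in G^{\E^+}$,
choose a lift $\tilde g\in\wG^{\E^+}$ and set
\begin{equation}\label{density}
D^\G[q](g)=\sum_{\substack{(z_F)\in\Pi^\F\\ \prod_F z_F=z}}\
\prod_{F\in\F}q_F\big(h_{\partial F}(\tilde g)\,z_F\big).
\end{equation}
Multiplying $\tilde g(e)$ by $w\in\Pi$ multiplies
$h_{\partial L(e)}(\tilde g)$ by $w$ and
$h_{\partial L(e^{-1})}(\tilde g)$ by $w^{-1}$. This only permutes the
terms of the sum, which therefore does not depend on the lift.

We write $D^\G_{T,z}$ for the function (\ref{density}) with the weights
$q_F=\tilde p_{T\sigma(F)}$. It is positive. Dropping the constraint on
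$(z_F)$ shows that it is at most
$\prod_Fp_{T\sigma(F)}(h_{\partial F}(g))$, so it is bounded. The
following is the definition of \cite{Levy_bundles}.

\begin{definition}
The {\sl discrete Yang-Mills measure} on $\G$, at temperature $T$ and
for bundles of class $z$, is
$$P^\G_{T,z}=\frac{1}{Z^\G_{T,z}}\,D^\G_{T,z}\,dg,\qquad\mbox{where }
Z^\G_{T,z}=\int_{G^{\E^+}}D^\G_{T,z}\,dg.$$
The corresponding expectation is denoted by $\Ex^\G$.
\end{definition}

\subsection{Invariance under subdivision}

\begin{lemma}\label{erase}
Let $e$ be an edge of $\G$ such that $F_1=L(e)$ and $F_2=L(e^{-1})$ are
distinct. Let $\G_0$ be the graph obtained by erasing $e$. Define
weights $q^0$ on $\G_0$ by giving the weight $q_{F_2}*q_{F_1}$ to the
merged face and keeping the other weights. Then
$$\int_G D^\G[q]\;dg(e)=D^{\G_0}[q^0].$$
\end{lemma}

\pf Write $\partial F_1=ue$ and $\partial F_2=e^{-1}v$. In
(\ref{density}), fix the $z_F$ of the other faces, whose boundaries do
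not involve $e$. This fixes $w=z_{F_1}z_{F_2}$. By (\ref{unfold}), the
sum over $z_{F_1}$ and the integral over $g(e)$ combine into an
integral over $y=\tilde g(e)z_{F_1}\in\wG$, which is
$$\int_\wG q_{F_2}\big(h_v(\tilde g)\,y^{-1}w\big)\,
q_{F_1}\big(y\,h_u(\tilde g)\big)\,dy
=(q_{F_2}*q_{F_1})\big(h_{uv}(\tilde g)\,w\big).$$
This is the factor of the merged face in $D^{\G_0}[q^0]$. \qed

\begin{proposition}\label{subdivision}
If $\G'$ refines $\G$, then the law of $(h_e)_{e\in\E^+}$ under
$P^{\G'}_{T,z}$ is $P^\G_{T,z}$. Moreover, $Z^\G_{T,z}$ has the same
value $Z_{T,z}$ for all graphs $\G$.
\end{proposition}

\pf To pass from $\G$ to $\G'$, first insert the vertices of $\G'$
which lie on $|\G|$. Then add the missing edges one at a time. Since
$|\G'|$ is connected, this can be done by the operations (G2) and (G3).
We check that each step is compatible with the unnormalized measures
$D_{T,z}\,dg$.

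When a vertex cuts an edge $e$ into $e_1e_2$, the new density is the
old one evaluated at $g(e)=g(e_2)g(e_1)$, and this product is Haar
distributed under $dg$. In the case (G2), the density is unchanged and
does not depend on the new variable. The case (G3) is Lemma
\ref{erase}, since $\tilde p_s*\tilde p_t=\tilde p_{s+t}$. This proves
the first assertion, and also $Z^\G_{T,z}=Z^{\G'}_{T,z}$.

By Lemma \ref{carry}, applied to the empty family, every graph has a
common refinement with some geodesic graph. Any two geodesic graphs
have a common refinement. The second assertion follows. \qed

In particular, if $M$ has genus $k$, we may compute $Z_{T,z}$ on the
graph with one face given by the standard presentation of $M$ as a
$4k$-gon, or on a single edge if $k=0$. This gives the formula of
\cite[Section 4]{Levy_bundles},
$$Z_{T,z}=\int_{G^{2k}}\tilde p_{T\sigma(M)}\big([\tilde a_1,\tilde b_1]
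\ldots[\tilde a_k,\tilde b_k]\,z\big)\,da_1db_1\ldots da_kdb_k,$$
where the tildes denote arbitrary lifts.

\begin{lemma}\label{domination}
Set $K_0=\|\tilde p_{T\sigma(M)/2}\|_\infty/Z_{T,z}$. Let $\G$ be a
graph and let $\A\subset\F$ be a set of faces of total area at most
$\sigma(M)/2$. If $q$ is a family of weights such that
$q_F=\tilde p_{T\sigma(F)}$ for all $F\notin\A$, then
\begin{equation}\label{dom1}
\frac1{Z_{T,z}}\int D^\G[q]\,dg\leq K_0\prod_{F\in\A}\int_\wG q_F .
\end{equation}
In particular, for non-negative central Borel functions $\psi_F$ on
$G$,
\begin{equation}\label{dom2}
\Ex^\G\prod_{F\in\A}\psi_F(h_{\partial F})\leq
K_0\prod_{F\in\A}\int_G\psi_F\,p_{T\sigma(F)} .
\end{equation}
\end{lemma}

\pf Since $M\setminus\V$ is connected, a graph with at least two faces
has an edge which separates two distinct faces. We can thus apply Lemma
\ref{erase} until a single face is left. Its weight $Q$ is the
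convolution product of all the $q_F$, in which the order is irrelevant
because they are central. On a graph with one face, the sum
(\ref{density}) has one term, so $\int D^\G[q]\,dg\leq\sup Q$. The
faces outside $\A$ contribute to $Q$ a factor $\tilde p_t$ with
$t\geq T\sigma(M)/2$. The inequality
$\sup(f*f')\leq\|f\|_1\sup f'$ now gives (\ref{dom1}). For
(\ref{dom2}), take $q_F=(\psi_F\circ\pi)\,\tilde p_{T\sigma(F)}$ for
$F\in\A$ and use (\ref{unfold}). \qed

\subsection{Holonomy along loops in a rectangle}

\begin{lemma}\label{disk}
There is a constant $K_1$ such that, for every graph $\G$ and every
simple loop $l$ of $\G$ which bounds a closed disk $B\subset M$, one has
$\Ex^\G d(1,h_l)\leq K_1\sqrt{\sigma(B)}$.
\end{lemma}

\pf Since $d$ is bounded, we may assume that
$\sigma(B)\leq\sigma(M)/2$. Erasing the edges inside $B$ leaves a graph
in which the interior of $B$ is a face. By Proposition
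\ref{subdivision}, this does not change the law of $h_l$. Apply
(\ref{dom2}) to this face, with $\psi=d(1,\cdot)$, and then
(\ref{sqrt}). \qed

A {\it rectangle} is a compact subset $R$ of $M$ which a chart $(x,y)$,
defined near $R$, maps onto a product of two intervals. For a path $c$
in $R$, we set
$$V_x(c)=\int_c|dx|,\qquad V_y(c)=\int_c|dy|.$$

\begin{proposition}\label{rectangle}
For every rectangle $R$, there is a constant $K$ such that, for every
graph $\G$ and every loop $l$ of $\G$ contained in $R$,
$$\Ex^\G d(1,h_l)\leq K\sqrt{V_x(l)V_y(l)}.$$
\end{proposition}

\pf Choose $C_R$ such that $\sigma\leq C_R\,dx\,dy$ on $R$, as measures,
and set $K=K_1\sqrt{C_R}$. We argue by induction on the number of edges
of $l=e_1\ldots e_n$.

Suppose that the starting points of $e_1,\ldots,e_n$ are distinct. Then
either $l=ee^{-1}$ and $h_l=1$, or $l$ is a Jordan curve. In the second
case, the disk which $l$ bounds in the chart lies in the smallest
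product of intervals containing $l$. This product is contained in $R$
and has sides at most $V_x(l)$ and $V_y(l)$. So the disk has area at
most $C_RV_x(l)V_y(l)$, and Lemma \ref{disk} applies.

Otherwise, $l=amb$, where $m$ and $l'=ab$ are loops with fewer edges
than $l$. By the bi-invariance of $d$,
$$d(1,h_l)\leq d(1,h_bh_a)+d(h_bh_a,h_bh_mh_a)=d(1,h_{l'})+d(1,h_m).$$
On the other hand, $V_x$ and $V_y$ are additive, so the Cauchy-Schwarz
inequality gives
$$\sqrt{V_x(l')V_y(l')}+\sqrt{V_x(m)V_y(m)}\leq\sqrt{V_x(l)V_y(l)}.$$
This completes the induction. \qed

\begin{corollary}\label{edge}
Let $e$ be an edge. For each $n$, let $c_n$ and $c'_n$ be paths of a
graph $\G_n$ with the same starting point and the same finishing point.
If $c_n\to e$ and $c'_n\to e$, then
$\Ex^{\G_n}d(h_{c_n},h_{c'_n})\to0$.
\end{corollary}

\pf Set $\lambda=\ell(e)$. Prolong $e$ slightly, parametrize it by arc
length and use the normal exponential map. This gives a rectangle $R$,
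containing $e$ in its interior, in which $e=[0,\lambda]\times\{0\}$ and
the metric equals $dx^2+dy^2$ at every point of $e$. Since $c_n$ tends
uniformly to $e$, it lies in $R$ for large $n$ and its Euclidean length
in the chart is $(1+o(1))\ell(c_n)$. Hence
$$\sqrt{V_x(c_n)^2+V_y(c_n)^2}\leq\int_{c_n}\sqrt{dx^2+dy^2}
=\lambda+o(1).$$
The endpoints of $c_n$ tend to those of $e$, so
$V_x(c_n)\geq\lambda-o(1)$. Therefore $V_x(c_n)\to\lambda$ and
$V_y(c_n)\to0$. The same holds for $c'_n$. It remains to apply
Proposition \ref{rectangle} to the loop $l_n=c_n(c'_n)^{-1}$, for which
$d(1,h_{l_n})=d(h_{c_n},h_{c'_n})$. \qed

\section{The continuous measures}

\subsection{Random holonomy along polygons}

By Lemma \ref{carry}, finitely many polygons are paths of some geodesic
graph $\G$. The joint law of their holonomies under $P^\G_{T,z}$ does
not depend on $\G$, by Proposition \ref{subdivision} and the existence
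of common refinements. Kolmogorov's theorem thus provides a family of
$G$-valued random variables $Y_\zeta$, indexed by the polygons, with
these finite-dimensional laws. For any given polygons, the relations
\begin{equation}\label{mult}
Y_{\zeta\zeta'}=Y_{\zeta'}Y_\zeta,\qquad Y_{\zeta^{-1}}=Y_\zeta^{-1}
\end{equation}
hold almost surely, the first one whenever $\zeta\zeta'$ is defined.

\begin{proposition}\label{cauchy}
If two sequences of polygons $\zeta_n$ and $\eta_n$ converge to a path
$c$ with fixed endpoints, then $\Ex\,d(Y_{\zeta_n},Y_{\eta_n})\to0$.
\end{proposition}

\pf Write $c=e_1\ldots e_k$ as a concatenation of edges. Take
parametrizations which converge uniformly to one of $c$, and cut them
at the times where $c$ passes from one edge to the next. We get
$\zeta_n=\zeta_n^1\ldots\zeta_n^k$ and
$\eta_n=\eta_n^1\ldots\eta_n^k$, where $\zeta^i_n$ and $\eta^i_n$ tend
uniformly to $e_i$. Length is lower semicontinuous and the total
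lengths converge, so $\zeta^i_n\to e_i$ and $\eta^i_n\to e_i$ in
length.

For large $n$, let $s_n^i$ be the short segment from the end of
$\zeta_n^i$ to the end of $\eta_n^i$. It is empty if these points
coincide, as they do for $i=k$, and we also take $s^0_n$ to be empty.
The polygons
$$\zeta_n^1\ldots\zeta_n^i\,s_n^i\,\eta_n^{i+1}\ldots\eta_n^k,
\qquad i=0,\ldots,k,$$
lead from $\eta_n$ to $\zeta_n$, the $i$-th step replacing
$s_n^{i-1}\eta_n^i$ by $\zeta_n^is_n^i$. By (\ref{mult}) and the
bi-invariance of $d$,
$$\Ex\,d(Y_{\zeta_n},Y_{\eta_n})\leq\sum_{i=1}^k
\Ex\,d\big(Y_{\zeta_n^is_n^i},Y_{s_n^{i-1}\eta_n^i}\big).$$
The two polygons in the $i$-th term have the same endpoints and both
tend to $e_i$, because $\ell(s_n^j)\to0$ for all $j$. Each term
therefore tends to $0$, by Corollary \ref{edge}. \qed

\subsection{The Yang-Mills measures}

Let $\M(PM,G)$ be the set of {\it multiplicative} functions
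$f:PM\lra G$, those which satisfy $f(c^{-1})=f(c)^{-1}$ and
$f(cc')=f(c')f(c)$ whenever $cc'$ is defined. Let $H_c(f)=f(c)$, and
let $\C$ be the $\sigma$-field generated by the maps $H_c$.

\begin{theorem}[T. L\'evy \cite{Levy_bundles}]\label{main}
Let $T>0$, and let $z\in\Pi$ be the class of a principal $G$-bundle
over $M$. Exactly one probability measure $P_{T,z}$ on
$(\M(PM,G),\C)$ has the following two properties.

1. For every graph $\G$ on $M$, the family $(H_e)_{e\in\E^+}$ has the
law $P^\G_{T,z}$.

2. If $c_n\to c$ in $PM$ with fixed endpoints, then
$\Ex_{P_{T,z}}\,d(H_{c_n},H_c)\to0$.
\end{theorem}

\pf {\it Extension to all paths.} The space of $G$-valued random
variables is complete for the distance $\Ex\,d(\cdot,\cdot)$. Given a
path $c$, take polygons $\zeta_n\to c$ with fixed endpoints.
Proposition \ref{cauchy}, applied to pairs of subsequences, shows that
$(Y_{\zeta_n})$ is a Cauchy sequence. It also shows that the limit does
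not depend on the choice of $(\zeta_n)$. We call this limit $Y_c$, which
agrees with the previous notation when $c$ is a polygon. The relations
(\ref{mult}) pass to the limit and hold for all paths.

Let $c_n\to c$ with fixed endpoints. By the definition of $Y_{c_n}$,
there is a polygon $\zeta_n$ with the same endpoints such that
$d_\ell(\zeta_n,c_n)$ and $\Ex\,d(Y_{\zeta_n},Y_{c_n})$ are less than
$1/n$. Then $\zeta_n\to c$, so $\Ex\,d(Y_{\zeta_n},Y_c)\to0$ and
$\Ex\,d(Y_{c_n},Y_c)\to0$. Thus $Y$ has the second property.

{\it The law on an arbitrary graph.} Let $\G$ be a graph. For each
$e\in\E^+$, Lemma \ref{generic} gives polygons $\zeta_{e,n}\to e$, with
fixed endpoints, which are generic for $\G$. By Lemma \ref{carry}, for
each $n$ the $\zeta_{e,n}$ are paths of a geodesic graph which has a
common refinement $\G_n$ with $\G$. By Proposition \ref{subdivision},
under $P^{\G_n}_{T,z}$,
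$$(h_e)_{e\in\E^+}\mbox{ has the law }P^\G_{T,z}\quad\mbox{and}\quad
(h_{\zeta_{e,n}})_{e\in\E^+}\mbox{ has the law of }
(Y_{\zeta_{e,n}})_{e\in\E^+}.$$
By Corollary \ref{edge}, $\Ex^{\G_n}d(h_e,h_{\zeta_{e,n}})\to0$ for
each $e$. Hence $(Y_{\zeta_{e,n}})_{e\in\E^+}$ converges in law to
$P^\G_{T,z}$. It also converges in $L^1$ to $(Y_e)_{e\in\E^+}$. Thus
$Y$ has the first property.

{\it The measure.} The continuous functions of finitely many
coordinates are dense in the space of continuous functions on the
compact space $G^{PM}$. By the Riesz-Markov theorem, there is therefore
a Radon probability measure on $G^{PM}$ with the finite-dimensional
laws of $Y$. Each relation in the definition of $\M(PM,G)$ fails on an
open set of measure zero. By inner regularity, any union of open null
sets is null. So the measure is carried by the closed set $\M(PM,G)$,
and we let $P_{T,z}$ be its restriction to $\C$.

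{\it Uniqueness.} By Lemma \ref{carry} and multiplicativity, the first
property determines the joint law of the holonomies of finitely many
polygons. The second property then determines the joint law for
finitely many arbitrary paths, and hence the measure on $\C$. \qed

\subsection{Mutual singularity}

In \cite{Levy_bundles}, the next result is deduced from properties of
the Brownian bridge on $\wG$. It also follows directly from Lemma
\ref{domination}. We read $T$ off a quadratic variation, and $z$ off a
two-dimensional version of the topological charge of lattice gauge
theory (see \cite{Luscher}).

\begin{theorem}[T. L\'evy \cite{Levy_bundles}]
Assume that $G$ is not the trivial group. If $(T,z)\neq(T',z')$, then
$P_{T,z}$ and $P_{T',z'}$ are mutually singular.
\end{theorem}

\pf We construct $\C$-measurable functions $\tau_n$ and $\oo_n$, which
do not depend on $(T,z)$, such that, $P_{T,z}$-almost surely,
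$\tau_n\to T$ and $\oo_n=z$ for all large $n$. This implies the result.
We use the expansion
\begin{equation}\label{taylor}
\int fp_t=f(1)+\tfrac t2\Delta f(1)+O(t^2),
\end{equation}
which comes from applying the heat equation twice. It holds for smooth
$f$ on $G$, and also, with $\tilde p_t$, for smooth functions on $\wG$
which are constant outside a compact set. For each large $n$, let
$\G_n$ be a graph whose faces have area at most $2^{-n}$. Then
$\sum_F\sigma(F)^2=O(2^{-n})$.

Choose a set $\A_n$ of faces of $\G_n$ whose total area $a_n$ lies
between $\sigma(M)/4$ and $\sigma(M)/2$. Let $f$ be a smooth central
function on $G$ which equals $d(1,\cdot)^2/\dim G$ near $1$, and set
$$\tau_n=\frac1{a_n}\sum_{F\in\A_n}f(H_{\partial F}).$$
Let $(W_F)_{F\in\A_n}$ be independent, with $W_F$ of density
$p_{T\sigma(F)}$. By (\ref{dom2}), the law of
$(f(H_{\partial F}))_{F\in\A_n}$ is at most $K_0$ times that of
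$(f(W_F))_{F\in\A_n}$ on products of Borel sets, and hence on all Borel
sets. By (\ref{taylor}), $\int fp_t=t+O(t^2)$ and $\int f^2p_t=O(t^2)$.
So $a_n^{-1}\sum_Ff(W_F)$ has mean $T+O(2^{-n})$ and variance
$O(2^{-n})$. By Chebyshev's inequality,
$P_{T,z}(|\tau_n-T|>\varepsilon)=O(2^{-n})$ for each $\varepsilon>0$.

Let $U$ be a ball around $1$ in $\wG$ on which $\pi$ is injective.
Applying (\ref{taylor}) to a non-negative function which vanishes near
$1$ and equals $1$ outside $U$, we get
$\int_{\wG\setminus U}\tilde p_t=O(t^2)$. Let $\tilde g$ be a lift of
the configuration $g=(H_e)_{e\in\E_n^+}$. For each face $F$, at most one
$w_F\in\Pi$ satisfies $h_{\partial F}(\tilde g)w_F\in U$. Set
$\oo_n=\prod_Fw_F$ if all the $w_F$ exist, and $\oo_n=1$ otherwise. As
for (\ref{density}), this does not depend on the lift. If
$\oo_n\neq z$, then in every term of the sum defining
$D^{\G_n}_{T,z}(g)$, some face satisfies
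$h_{\partial F}(\tilde g)z_F\notin U$. We apply (\ref{dom1}) to each
face in turn, with $\A=\{F\}$ and
$q_F=\mathbf 1_{\wG\setminus U}\,\tilde p_{T\sigma(F)}$, and find
$$P_{T,z}(\oo_n\neq z)\leq K_0\sum_F\int_{\wG\setminus U}
\tilde p_{T\sigma(F)}=O(2^{-n}).$$
The Borel-Cantelli lemma gives both claims. \qed

\end{document}
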